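\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\title{Toric Deformations and Embedded Components for Cyclic Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilten determined to which reduced versal components a one-parameter toric deformation of a cyclic quotient surface singularity maps. We extend this to the embedded components. Every component is supported on an explicit affine space, and the components are indexed by chains assembled from $(1,1)$ and from the chains of singularities whose versal base has depth zero. We prove that the depth is zero whenever the minimal resolution has no $(-2)$- or $(-3)$-curves, except for $\frac14(1,1)$. For such singularities this yields the complete list of embedded components. For arbitrary cyclic quotients we list the maximal ones.
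\end{abstract}

\section*{Introduction}
The reduced versal base space of a two-dimensional cyclic quotient singularity has been described by Koll\'ar and Shepherd-Barron \cite{ksb} through P-resolutions, and by Christophersen \cite{chr} and Stevens \cite{st91} through chains representing zero. Ilten \cite[theorem 3.2]{ilten} decided to which of its components each of Altmann's one-parameter toric deformations \cite{alt} maps. For later work on homogeneous deformations in higher dimension, see \cite{acf} and \cite{filip}. The versal base itself is usually not reduced: Pinkham \cite{pink} found an embedded point for the cones over rational normal curves of degree at least five. Its equations are known from the work of Arndt, Brohme, and Hamm \cite{arndt,brohme,hamm}. Embedded components have been computed in small embedding dimension, and the idea of labeling them by chains and their blow-ups goes back to these computations, see \cite{brohme} and \cite{riem}. In \cite{st13}, Stevens leaves their study open.

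We remove the word ``reduced'' from Ilten's theorem. To each component, embedded or not, we attach a \emph{split chain}, from which one reads off its equations and the toric deformations mapping to it. The split chains that occur are assembled from $(1,1)$ and from \emph{critical} chains, meaning those whose versal base has an embedded point. We then prove that two infinite families of chains are critical. This makes the list of components entirely explicit when all exceptional curves have self-intersection at most $-4$. For example, if there are $r$ curves, all of self-intersection at most $-5$, then there are exactly $F_{2r+1}-1$ embedded components, where $F_i$ is the $i$th Fibonacci number. For every cyclic quotient we find the irreducible components of the non-reduced locus. We do not determine all critical chains, so in general the list of non-maximal embedded components is given only in terms of them.

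Section \ref{versal} recalls the versal family and derives the equations we need. In section \ref{split} we introduce split chains and describe the fibers. Section \ref{main} contains the main theorem. In section \ref{nilp} we calculate with nilpotent elements, and in section \ref{crit} we use them to produce critical chains. Section \ref{lists} lists and counts components.

\section{Cyclic Quotients and the Versal Family}\label{versal}
Our notation follows \cite{ilten}. Let $Y=Y_{(n,q)}=\spec\C[\sigma^\vee\cap M]$ have embedding dimension $e\geq4$. Write
\[
n/(n-q)=[a_2,\ldots,a_{e-1}],\qquad n/q=[b_1,\ldots,b_r]
\]
with all entries at least $2$, and set $\ba=(a_2,\ldots,a_{e-1})$. The exceptional curves of the minimal resolution have self-intersections $-b_l$. The Hilbert basis $w^1,\ldots,w^e$ of $\sigma^\vee\cap M$ satisfies $w^{i-1}+w^{i+1}=a_iw^i$.

Take variables $x_1,\ldots,x_e$, parameters $s_i^{(l)}$ for $2\leq i\leq e-1$ and $1\leq l<a_i$, and parameters $t_i$ for $3\leq i\leq e-2$. The remaining $t_i$ are zero. We give $x_i$ and $t_i$ the degree $w^i$, and $s_i^{(l)}$ the degree $lw^i$. Set
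\[
y_i=x_i+t_i,\qquad Z_i=y_i\left(x_i^{a_i-1}+s_i^{(1)}x_i^{a_i-2}+\ldots+s_i^{(a_i-1)}\right),\qquad \eta_i=s_i^{(a_i-1)},
\]
and let $\fm$ be the ideal generated by the parameters.

\begin{thm}[\cite{arndt}, see also \cite{hamm} and {\cite[section 4]{st13}}]\label{arndt}
The miniversal deformation of $Y$ has base $S=\spec R$ with $R=\C[s,t]/I$, where $I\subset\fm^2$ is a homogeneous ideal with $(e-2)(e-4)$ generators. The total space is given by homogeneous equations
\[
x_{\delta-1}y_{\epsilon+1}=P_{\delta\epsilon},\qquad 2\leq\delta\leq\epsilon\leq e-1,
\]
with $P_{\delta\epsilon}\in R[x_\delta,\ldots,x_\epsilon]$ and $P_{ii}=Z_i$.
\end{thm}

By a \emph{component} of $S$ we mean the variety defined by an associated prime of $R$. It is \emph{embedded} if this prime is not minimal. The Artin component is given by $\eta_3=\ldots=\eta_{e-2}=0$.

The family is flat and positively graded. Hence every fiber is an integral surface, the $x_i$ and $y_i$ are non-zero divisors, and two consecutive $x_i$ are algebraically independent over $R$.

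Let $\Res$ denote the coefficient of $x_i^{-1}$ in the expansion at $x_i=\infty$. For $2\leq\delta\leq\epsilon\leq e-1$ we define
\[
\Lambda_{\delta\epsilon}=\sum_\nu\prod_{i=\delta}^\epsilon\Res\frac{Z_i^{\nu_i}}{y_i^{\nu_{i-1}}x_i^{\nu_{i+1}+1}},\qquad
\Lambda'_{\delta\epsilon}=\sum_\nu\prod_{i=\delta}^\epsilon\Res\frac{Z_i^{\nu_i}}{y_i^{\nu_{i-1}+1}x_i^{\nu_{i+1}}}.
\]
The sums run over positive integers $\nu_\delta,\ldots,\nu_\epsilon$ with $\nu_\delta=\nu_\epsilon=1$, and we set $\nu_{\delta-1}=\nu_{\epsilon+1}=0$. The $i$th factor has degree $d_iw^i$, where $d_i=a_i\nu_i-\nu_{i-1}-\nu_{i+1}$. It equals $0$ if $d_i<0$ and $1$ if $d_i=0$. In particular, the sums are finite. They play the role of Hamm's sums over trees.

\begin{lemma}\label{charts}
\begin{enumerate}
\item For $2\leq\delta\leq i\leq e-1$, the function $x_{\delta-1}$ lies in $R[x_i,y_{i+1}^{-1}]$, and is divisible there by $x_i$ if $i\leq e-2$. Likewise, for $2\leq i\leq\epsilon\leq e-1$, the function $y_{\epsilon+1}$ lies in $R[x_{i-1}^{-1},y_i]$, and is divisible there by $y_i$ if $i\geq3$.
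\item In $R$ we have $\Lambda_{\delta\epsilon}=0$ if $\epsilon\leq e-2$, and $\Lambda'_{\delta\epsilon}=0$ if $\delta\geq3$. In particular, $Z_i|_{x_i=0}=t_i\eta_i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $x_{\delta-1}=P_{\delta i}/y_{i+1}$ and descending induction on $\delta$ we get
\[
x_{\delta-1}=\sum_{\gamma\geq0,\ \alpha\geq1}F^i_{\gamma\alpha}x_i^\gamma y_{i+1}^{-\alpha},\qquad F^i_{\gamma\alpha}\in R.
\]
For $i>\delta$, substitute $x_{i-1}=Z_i/y_{i+1}$ into the expansion with index $i-1$ and compare powers of $y_{i+1}$. This gives
\[
\sum_\gamma F^i_{\gamma\alpha}x_i^\gamma=\sum_\beta F^{i-1}_{\alpha\beta}Z_i^\alpha y_i^{-\beta}.
\]
For $\alpha=0$ the left side vanishes, so $F^{i-1}_{0\beta}=0$. This is the divisibility. For $\alpha\geq1$ we obtain $F^i_{\gamma\alpha}=\sum_\beta F^{i-1}_{\alpha\beta}\Res\left(Z_i^\alpha y_i^{-\beta}x_i^{-\gamma-1}\right)$. Starting from $x_{\delta-1}=Z_\delta/y_{\delta+1}$, this recursion yields $F^\epsilon_{01}=\Lambda_{\delta\epsilon}$. The other claims follow in the same way by expanding $y_{\epsilon+1}$.
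\end{proof}

We also need the fact, implicit in Arndt's construction, that the equations with $\delta=\epsilon$ determine everything.

\begin{lemma}\label{recognize}
Let $A$ be a local Artin $\C$-algebra and let $\phi:\C[s,t]\to A$ map $\fm$ into $\fm_A$. Suppose that some deformation $B$ of $\mathcal{O}(Y)$ over $A$ contains lifts of the $x_i$ which satisfy $x_{i-1}y_{i+1}=Z_i$ for all $i$, with coefficients given by $\phi$. Then $\phi(I)=0$.
\end{lemma}
\begin{proof}
By induction on the length of $A$, we may assume that $\phi(I)\subset J$ for an ideal $J\subset\fm_A$ with $\fm_AJ=0$. Both $B/JB$ and the pullback of the versal family to $A/J$ embed in the total ring of fractions of $(A/J)[x_1,x_2]$. Both are generated there by the elements defined recursively by $x_{i-1}y_{i+1}=Z_i$, so they coincide. Versality gives a map $\psi:R\to A$ congruent to $\phi$ modulo $J$. The two maps agree on $\fm^2$, which contains $I$.
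\end{proof}

\begin{lemma}\label{forget}
Let $2\leq g<h\leq e-1$ and let $S_{[g,h]}$ be the versal base for $(a_g,\ldots,a_h)$. There is a morphism $S\to S_{[g,h]}$ which retains $t_i$ and $Z_i$ for $g<i<h$, retains $Z_g$ as a polynomial in $x_g$, and retains $Z_h$ as a polynomial in $y_h$.
\end{lemma}
\begin{proof}
Over $R/\fm^k$, consider the algebra in $x_{g-1},\ldots,x_{h+1}$ defined by the equations with $g\leq\delta\leq\epsilon\leq h$. Its special fiber is spanned by monomials in two consecutive variables. Thus this fiber injects into $\mathcal O(Y)$ and is the coordinate ring belonging to $(a_g,\ldots,a_h)$. Over a local Artin ring, a module is flat if it has a map to a flat module which is injective on the special fiber. So we have a deformation, and we apply lemma \ref{recognize} to the generators $x_{g-1},\ldots,x_{h-1},y_h,y_{h+1}$ for every $k$.
\end{proof}

\begin{ex}
Our running example is $Y_{(24,5)}$. Here $24/5=[5,5]$, $e=9$, and $\ba=(2,2,2,3,2,2,2)$.
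\end{ex}

\section{Split Chains and the Fibers}\label{split}
A \emph{chain} is a sequence $\bc=(c_1,\ldots,c_m)$ of positive integers with $m\geq2$. The entries with $1<i<m$ are its \emph{inner} entries. Choose $u_0,\ldots,u_{m+1}\in\mathbb{Z}^2$ with $\det(u_0,u_1)=1$ and $u_{i-1}+u_{i+1}=c_iu_i$, and set
\[
\alpha_i=\det(u_0,u_i),\qquad\beta_i=\det(u_i,u_{m+1}),\qquad n(\bc)=\det(u_0,u_{m+1}).
\]
We call $\bc$ \emph{admissible} if the $u_i$ turn through a total angle of at most $\pi$. Equivalently, the tridiagonal matrix with diagonal $\bc$ and neighboring entries $-1$ is positive semidefinite. In this case $\alpha_i,\beta_i>0$ for $1\leq i\leq m$, and $n(\bc)\geq0$.

The admissible chains with $n(\bc)=0$ are the chains representing zero, or \emph{zero chains}. An admissible chain contains no zero chain as a proper consecutive subchain. If $\bc$ is admissible and $n(\bc)>0$, the $u_i$ generate the semigroup of lattice points in a strictly convex cone. This semigroup defines a germ $Y(\bc)$, which is a cyclic quotient of order $n(\bc)$.

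Inserting $u_i+u_{i+1}$ for some $1\leq i<m$ replaces $c_i,c_{i+1}$ by $c_i+1,1,c_{i+1}+1$. A \emph{blow-up} of $\bc$ is the result of finitely many such steps, possibly none. Note that we never blow up at the ends. Blowing up affects neither admissibility nor $n(\bc)$ and $Y(\bc)$. A chain is admissible if and only if it is entrywise at least some zero chain. Indeed, raising entries preserves semidefiniteness. Conversely, after blowing down all inner ones, an admissible chain is at least $(1,2,\ldots,2,1)$.

\begin{defn}
A \emph{split chain} for $Y$ is a chain $\bk=(k_2,\ldots,k_{e-1})$ with $k_i\leq a_i$, together with decompositions $k_i=k_i^-+k_i^+$ into positive integers for some set of indices $3\leq i\leq e-2$. We write such a \emph{split} entry as $k_i^-|k_i^+$. Cutting $\bk$ at the bars gives its \emph{pieces}. We call $\bk$ admissible if all its pieces are. Let $S_\bk\subset\spec\C[s,t]$ be defined by the conditions
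\begin{align*}
&t_i=0\ \text{ and }\ x_i^{k_i}\text{ divides }Z_i&&\text{if $k_i$ is not split,}\\
&y_i^{k_i^-}x_i^{k_i^+}\text{ divides }Z_i&&\text{if $k_i$ is split.}
\end{align*}
Let $S_\bk^\circ\subset S_\bk$ be the open set on which $t_i\neq0$ for all split entries and these orders of vanishing are exact.
\end{defn}

Thus $S_\bk$ is an affine space, whose dimension is $\sum(a_i-k_i)$ plus the number of bars. The set $S_\bk^\circ$ meets $S_{\bk'}$ if and only if $S_\bk\subset S_{\bk'}$. This holds exactly when $\bk'$ arises from $\bk$ by splitting entries and lowering entries of pieces.

\begin{thm}[\cite{chr}, \cite{st91}]\label{cs}
The irreducible components of $S_{\mathrm{red}}$ are the $S_\bk$, where $\bk\leq\ba$ is a zero chain in which each inner entry with $\alpha_i=1$ is split as $\alpha_{i-1}|\alpha_{i+1}$.
\end{thm}

Splitting a zero chain in this way at any set of inner positions with $\alpha_i=1$ gives zero chains as pieces, and every sequence of zero chains arises so. It follows that $S_{\mathrm{red}}$ is the disjoint union of the $S_\bk^\circ$ with $\bk$ admissible.

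Let $n(\bk)$ be the sum of $n(\bc)$ over the pieces $\bc$ of $\bk$.

\begin{lemma}\label{drop}
Suppose that each piece of $\bk$ is a blow-up of $(1,1)$ or of a chain with all entries at least $2$. If $\bk'$ is admissible and $S_\bk\subsetneq S_{\bk'}$, then $n(\bk')<n(\bk)$.
\end{lemma}
\begin{proof}
We pass from $\bk$ to $\bk'$ in single steps, all through admissible split chains. Lowering an entry $c_i$ of a piece by one decreases $n(\bc)$ by $\alpha_i\beta_i>0$. Splitting $c_i$ produces pieces $\bc^-$ and $\bc^+$ with
\[
n(\bc^-)=c_i^-\alpha_i-\alpha_{i-1},\quad n(\bc^+)=c_i^+\beta_i-\beta_{i+1},\quad n(\bc)=\beta_in(\bc^-)+\alpha_in(\bc^+).
\]
So no step increases $n$. For the pieces of $\bk$ we have $\alpha_i,\beta_i\geq2$ at all inner positions. Since $\alpha_{i-1}$ and $\alpha_i$ are coprime, splitting such a piece gives $n(\bc^-)\neq0$. Hence the first step decreases $n$ strictly.
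\end{proof}

The next proposition is a form of Christophersen's description of adjacencies \cite[section 3.2]{chr}. For a piece $\bc$ occupying the positions $g,\ldots,h$, let $P_\bc$ be the point with $x_i=0$ for $i<h$ and $y_i=0$ for $i>g$.

\begin{prop}\label{fibers}
Let $\bk$ be admissible and let $X_b$ be the fiber over $b\in S_\bk^\circ$. Then $P_\bc\in X_b$ if and only if $n(\bc)>0$, in which case $(X_b,P_\bc)\cong Y(\bc)$. All other singular points of $X_b$ are hypersurface singularities.
\end{prop}
\begin{proof}
We use lemma \ref{charts}(1) throughout. Let $P\in X_b$. If $x_1$ or $x_e$ is non-zero at $P$, then $P$ is smooth, so assume that both vanish. Let $h$ be the least index with $x_h(P)\neq0$, or $e-1$ if there is none. Let $g$ be the greatest index with $y_g(P)\neq0$, or $2$ if there is none.

If $g>h$, then $y_g$ is a multiple of $y_{h+1}$ near $P$, so $y_{h+1}(P)\neq0$. All coordinates are Laurent polynomials in $x_h$ and $y_{h+1}$, so $P$ is smooth. If $g\leq h$, the local ring at $P$ is a localization of the algebra generated by $x_{g-1},\ldots,x_{h+1}$. For $g=h$ this gives a hypersurface.

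If $g<h$, then $t_i=0$ for $g<i<h$, while $t_g\neq0$ unless $g=2$, and $t_h\neq0$ unless $h=e-1$. So these positions form a piece $\bc$, and $P=P_\bc$. Rename $x_{g-1},\ldots,x_{h-1},y_h,y_{h+1}$ as $z_0,\ldots,z_{m+1}$. These generate the maximal ideal and satisfy
\begin{equation}\label{units}
z_{i-1}z_{i+1}=z_i^{c_i}U_i(z_i),\qquad U_i(0)\neq0.
\end{equation}
Up to a unit, $z_i$ is therefore the Laurent monomial in $z_0,z_1$ with exponent $u_i$. If $n(\bc)=0$, then $z_0z_{m+1}$ is a unit, which is absurd. So $n(\bc)>0$, and the complete local ring of $Y(\bc)$ surjects onto that of $X_b$ at $P$. The former is a domain and both have dimension two, so they are isomorphic.

Conversely, let $\bc$ be a piece with $n(\bc)>0$. A linear form which is positive on all $u_i$ defines a monomial valuation of $\C(X_b)=\C(z_0,z_1)$. By \eqref{units}, all $z_i$ have positive value. By lemma \ref{charts}(1), so do the $x_i$ with $i<g-1$ and the $y_i$ with $i>h+1$. Thus the valuation has center $P_\bc$ on $X_b$.
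\end{proof}

\section{Maps to the Versal Components}\label{main}
\begin{defn}
A chain $\bc$ with all entries at least $2$ is \emph{critical} if the origin is a component of the versal base of $Y(\bc)$, that is, if this base has depth zero.
\end{defn}

For $e\leq5$ the base is reduced of positive dimension (see \cite[section 2]{st13}), so a critical chain has length at least four.

The non-trivial one-parameter toric deformations of $Y$ are classified in \cite{ilten}, where they are called $\pi_{h,p}^d$ and $\overline\pi_h^d$. By \cite[proposition 3.1]{ilten} they are induced by the following curves in $S$, with parameter $\lambda$:
\begin{equation}\label{curves}
\begin{aligned}
\pi_{h,p}^d:&\quad t_h=0,\quad Z_h=x_h^{a_h-pd}(x_h^p+\lambda)^d,\\
\overline\pi_h^d:&\quad t_h=\lambda,\quad Z_h=y_h^dx_h^{a_h-d}.
\end{aligned}
\end{equation}
In both cases $t_i=0$ and $Z_i=x_i^{a_i}$ for $i\neq h$.

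\begin{thm}\label{mainthm}
The components of $S$, including the embedded ones, are exactly the affine spaces $S_\bk$ for which every piece of $\bk$ is a blow-up of $(1,1)$ or of a critical chain. Such a component is embedded if and only if a critical chain occurs. Furthermore:
\begin{enumerate}
\item $\pi_{h,p}^d$ maps to $S_\bk$ if and only if $pd\leq a_h-k_h$.
\item $\overline\pi_h^d$ maps to $S_\bk$ if and only if $k_h$ is split and $k_h^-\leq d\leq a_h-k_h^+$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\bk$ be admissible and $b\in S_\bk^\circ$. Consider the map of germs
\[
\Phi:(S,b)\to\prod_\bc\Def Y(\bc),
\]
where $\Def$ denotes the miniversal base and $\bc$ runs over the pieces with $n(\bc)>1$. The torus action moves $b$ and the singular points of $X_b$ arbitrarily close to the origin, so openness of versality \cite{pourcin} applies. By proposition \ref{fibers}, the singularities omitted from the product are unobstructed. Hence $\Phi$ is smooth. The components of $(S,b)$ are therefore the germs $\Phi^{-1}(\prod V_\bc)$, where each $V_\bc$ is a component of $\Def Y(\bc)$.

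Set $\Sigma=\Phi^{-1}(0)$. No fiber over a non-zero point of $\Def Y(\bc)$ has a singularity isomorphic to $Y(\bc)$. This is clear for $A_k$ singularities. Otherwise it follows from proposition \ref{fibers} and lemma \ref{drop}, applied to the base of $Y(\bc)$. So $\Sigma$ is the locus over which all the singular points $P_\bc$ persist unchanged. In particular, $(S_\bk,b)\subset\Sigma$.

Suppose that $\bk$ has the stated form. Then $\Sigma$ is a component of $(S,b)$. If it were larger than $(S_\bk,b)$, it would meet some $S^\circ_{\bk'}$ with $S_\bk\subsetneq S_{\bk'}$. The persisting singularities are not hypersurfaces, so they come from pieces of $\bk'$. This gives $n(\bk')\geq n(\bk)$, contradicting lemma \ref{drop}. Thus $S_\bk$ is a component. It is embedded exactly when the product is non-empty.

Conversely, let $V$ be a component. Choose $\bk$ such that $S_\bk^\circ$ contains the generic point of $V$, and take $b\in V\cap S_\bk^\circ$. Every component of $(S,b)$ contains $\Sigma$, and $(V,b)\subset(S_\bk,b)\subset\Sigma$. Hence $V=S_\bk$, its germ at $b$ is $\Sigma$, and the origin is a component of each $\Def Y(\bc)$.

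Now take any piece $\bc$, and blow down inner ones until none is left. Call the result $\bc'=(c_1',\ldots,c_m')$. If all its entries are at least $2$, it is critical by what we just proved. Otherwise, say $c_1'=1$. We must show that $\bc'=(1,1)$, so suppose not.
\begin{itemize}
\item If $m\geq3$, split $\bc'$ as $(1,1|c_2'-1,c_3',\ldots,c_m')$ and repeat the blow-ups. This splits $\bc$ into a zero chain and a chain with the same first and last vectors as $\bc$.
\item If $m=2$, then $Y(\bc)$ is of type $A_{c_2'-2}$, with a smooth base of dimension $c_2'-2$. Hence $c_2'=2$ and $Y(\bc)$ is smooth. Lowering the last entry of $\bc$ by one gives a zero chain.
\end{itemize}
In both cases we obtain an admissible $\bk'$ with $S_\bk\subsetneq S_{\bk'}$. By proposition \ref{fibers}, all singular points appearing in $\Phi$ persist over $S_{\bk'}^\circ$. Then $(S_{\bk'},b)\subset\Sigma=(S_\bk,b)$, a contradiction.

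The last two claims follow by comparing \eqref{curves} with the definition of $S_\bk$.
\end{proof}

For the components in theorem \ref{cs} we have $k_h^-=\alpha_{h-1}$ and $k_h^+=k_h-\alpha_{h-1}$, so we recover \cite[theorem 3.2]{ilten}.

\begin{remark}
By \cite[proposition 2.3]{ilten}, the deformation $\pi_{h,1}^d$ exists for $1\leq d\leq a_h-k_h$, and $\overline\pi_h^d$ exists for $3\leq h\leq e-2$ and $1\leq d<a_h$. Thus a component $V$ lies in a component $V'$ if and only if every one-parameter toric deformation mapping to $V$ also maps to $V'$.
\end{remark}

\section{Nilpotent Elements}\label{nilp}
To prove that $\ba$ is critical, we need a non-zero element of $R$ supported at the origin. We will build it from the $\eta_i$ with $a_i=2$. For such an index, $Z_i=(x_i+t_i)(x_i+\eta_i)$.

Suppose that $\delta<\epsilon$ and $a_\delta=\ldots=a_\epsilon=2$. A sequence $\nu$ contributing to $\Lambda_{\delta\epsilon}$ or $\Lambda'_{\delta\epsilon}$ is then concave, and $\sum d_i=2$. Unless $\nu_\delta=\ldots=\nu_\epsilon=1$, we have $d_\delta=d_\epsilon=0$. Hence
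\begin{equation}\label{quadrics}
\Lambda_{\delta\epsilon}=(\eta_\delta+t_\delta)\eta_\epsilon+Q,\qquad
\Lambda'_{\delta\epsilon}=\eta_\delta(\eta_\epsilon-t_\epsilon)+Q',
\end{equation}
where $Q$ and $Q'$ are quadrics in the $t_i,\eta_i$ with $\delta<i<\epsilon$. When these expressions lie in $I$ they vanish on the Artin component, so each of their monomials contains some $\eta_i$.

\begin{lemma}\label{square}
If all $a_i=2$ and $3\leq j\leq e-2$, then every non-zero linear form in $t_j$ and $\eta_j$ has non-zero square in $R$.
\end{lemma}
\begin{proof}
A form involving $t_j$ is non-zero on the Artin component, so we only need to consider $\eta_j$. Lemma \ref{charts} gives $(e-2)(e-4)$ quadrics in $I$, namely the $t_i\eta_i$ and the $\Lambda_{\delta\epsilon}$, $\Lambda'_{\delta\epsilon}$ with $\delta<\epsilon$ in the stated ranges. Together with $\eta_j^2$ they are linearly independent, as one sees from \eqref{quadrics} by considering a longest interval $[\delta,\epsilon]$ in a relation. By theorem \ref{arndt} they span all quadrics in $I$. So $\eta_j^2\notin I$.
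\end{proof}

\begin{lemma}\label{cubes}
Let $3\leq g\leq h\leq e-2$ and $a_g=\ldots=a_h=2$. Consider a monomial of degree at least three in the $t_i,\eta_i$ with $g\leq i\leq h$ which contains some $\eta_i$. It vanishes in $R$ unless it is a power of $\eta_g$ or of $\eta_h$.
\end{lemma}
\begin{proof}
All indices below lie in $[g,h]$. By \eqref{quadrics}, the relation $t_i\eta_i=0$, and induction on $|i-j|$, each $t_i\eta_j$ equals a quadric in the $\eta$'s with indices in the closed interval between $i$ and $j$. So we may assume that $Q$ and $Q'$ involve no $t$'s.

We show that $\eta_i\eta_j\eta_k=0$ for $i\leq j\leq k$ with $i<k$, by induction on $k-i$. Use the relation $\eta_i\Lambda_{ik}$ if $j=i$, the relation $\eta_k\Lambda'_{ik}$ if $j=k$, and $\eta_k\Lambda'_{ij}+\eta_i\Lambda_{jk}$ otherwise. The terms coming from $Q$ and $Q'$ vanish by induction. What remains is $\eta_i\eta_j\eta_k$, or twice this in the last case.

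For $g<j<h$ we have $\Lambda_{j-1,j+1}=(\eta_{j-1}+t_{j-1})\eta_{j+1}+\eta_j^2+2t_j\eta_j$. Multiplying by $\eta_j$ and using $\Lambda_{j-1,j}=(\eta_{j-1}+t_{j-1})\eta_j$ gives $\eta_j^3=0$.

Thus our monomial is a linear combination of a power of $\eta_g$ and a power of $\eta_h$. If it is non-zero, its $M$-degree forces it to involve only the index $g$ or only the index $h$. Now use $t_i\eta_i=0$.
\end{proof}

\begin{lemma}\label{powers}
Let $g\geq2$, $k\geq1$, $g+k\leq e-2$, and $a_{g+1}=\ldots=a_{g+k}=2$. Write $Z_g=\sum_l\gamma_lx_g^l$. Then $\gamma_k\eta_{g+1}^{k+1}=0$ in $R$.
\end{lemma}
\begin{proof}
The term of $\Lambda_{g,g+k}$ belonging to $\nu$ is $\gamma_{\nu_{g+1}}$ times a form in the $t_i,\eta_i$ with $g<i\leq g+k$. This form has degree $\sum_{i>g}d_i=\nu_{g+1}$. Multiply by $\eta_{g+1}$. The terms with $\nu_{g+1}=1$ vanish, since $\Lambda_{g,g+1}=\gamma_1\eta_{g+1}$. By lemma \ref{cubes}, the others vanish unless $d_i=0$ for all $i>g+1$. This leaves only $\nu=(1,k,k-1,\ldots,1)$, whose term is $\gamma_k\eta_{g+1}^k$ modulo $t_{g+1}$.
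\end{proof}

The mirror image of this lemma follows in the same way from the $\Lambda'$.

\begin{cor}\label{fourth}
Let $\ba=(a,2,\ldots,2,a')$ with $a,a'\in\{2,3\}$ and $e\geq7$. Then $S_{\mathrm{red}}$ is the Artin component, and the fourth power of the nilradical of $R$ is zero.
\end{cor}
\begin{proof}
For $3\leq j\leq e-3$, lemma \ref{powers} with $g=j-1$ and $k=a_g$ gives $\eta_j^4=0$. Its mirror image gives $\eta_{e-2}^4=0$. Together with lemma \ref{cubes}, this shows that $(\eta_3,\ldots,\eta_{e-2})^4=0$.
\end{proof}

\section{Critical Chains}\label{crit}
Suppose first that all $b_l\geq4$. Define $2=h_0<h_1<\ldots<h_r=e-1$ by $h_l-h_{l-1}=b_l-2$. Then $a_{h_l}=3$ for $0<l<r$, and all other $a_i$ equal $2$. Thus these are the chains of twos and threes, of length at least three, in which no two threes are adjacent and the first two and last two entries are twos. We call $[h_{l-1},h_l]$ the $l$th \emph{block}. We will use the following observation:
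\begin{itemize}
\item[$(*)$] If replacing an inner entry $a_i$ by $1$ gives an admissible chain, then $i$ is the midpoint of a block with $b_l=4$.
\end{itemize}
Indeed, in every other case the result properly contains one of the zero chains $(2,1,2)$, $(3,1,2,2)$, $(2,3,1,2,3)$, or a mirror image of one.

\begin{thm}\label{big}
If all $b_l\geq4$ and $Y\neq Y_{(4,1)}$, then $\ba$ is critical.
\end{thm}
\begin{proof}
Choose indices $h_{l-1}<j_l<h_l$ and set $f=\eta_{j_1}^2\cdots\eta_{j_r}^2$. We show that $f$ is non-zero and supported at the origin.

\emph{Step 1: $f\neq0$.} Let $v_1,\ldots,v_r\in\sigma$ be the primitive vectors belonging to the exceptional curves. The element $w^{j_l}$ takes the value $1$ on $v_l$ and on no other $v_k$. Subdivide $\sigma$ along the rays through $v_l+v_{l+1}$, $1\leq l<r$. This gives a partial resolution $\widetilde Y$ with affine charts $Y_1,\ldots,Y_r$. Each $Y_l$ is a cone over a rational normal curve. Its base ring $R_l$ is standard graded, and the $M$-degrees of its generators take the value $1$ on $v_l$.

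A homogeneous first-order deformation of $Y_l$ is trivial on the two smooth charts belonging to the rays of its cone. The two trivializations differ by a homogeneous vector field $\theta$ on the torus. We extend this deformation trivially to the left and to the right, obtaining a deformation of $\widetilde Y$. Since $H^1(\widetilde Y,\mathcal O)=0$, every infinitesimal deformation of $\widetilde Y$ blows down to one of $Y$, see \cite{wahl}. In our case, the resulting class in $T^1_Y\subset H^1(Y\setminus\{0\},\Theta)$ is again represented by $\theta$. We thus get a homogeneous linear map $\bigoplus_lT^1_{Y_l}\to T^1_Y$.

Only $Y_l$ contributes in degree $-w^{j_l}$. For both $Y$ and $Y_l$, the element $w^{j_l}$ takes values at least $2$ on the two ray generators, so the ray charts carry no vector fields of this degree. In this degree, $H^1(\Theta)$ of either punctured surface is therefore the two-dimensional space of vector fields on the torus. Both spaces $T^1(-w^{j_l})$ are two-dimensional as well. Hence our map is an isomorphism in this degree, and $\eta_{j_l}$ pulls back to a non-zero linear form $\ell_l\in R_l$ of degree $w^{j_l}$. By lemma \ref{square}, $\ell_l^2\neq0$.

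Let $A$ be the quotient of $R_1\otimes\cdots\otimes R_r$ by all forms of degree greater than $2r$. Since $H^2(\widetilde Y,\Theta)=0$, there are no local-to-global obstructions. So the versal families of the $Y_l$ glue to a deformation of $\widetilde Y$ over $A$ whose first-order part is the one just chosen. Blowing down, we obtain a homomorphism $R\to A$. It sends $f$ to $\ell_1^2\otimes\cdots\otimes\ell_r^2\neq0$.

\emph{Step 2: the support of $f$.} This support is a union of components. If it is not the origin, then by theorem \ref{mainthm} it contains a line $S_\bk$, where $\bk$ is admissible and arises from $\ba$ by splitting one entry or by lowering one entry by one. Take $b\in S_\bk^\circ$. We show that $f$ vanishes near $b$. In each case we pass to the image $b'$ of $b$ in a suitable $S'=S_{[g,h]}$, using lemma \ref{forget}, and describe $(S',b')$ by the smooth map $\Phi$ of section \ref{main}. Below, $a$ and $a'$ stand for elements of $\{2,3\}$.

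(a) \emph{An entry is split, or $a_2$ or $a_{e-1}$ is lowered.} Every splitting has a part equal to $1$. So there is a block, say the $l$th, such that for $S'=S_{[h_{l-1},h_l]}$ all pieces belonging to $b'$ have the form $(a,2,\ldots,2,1)$ or $(1,2,\ldots,2,a')$. These give smooth points or $A_1$ singularities, so $S'$ is smooth at $b'$. As $b'$ lies on the Artin component, $\eta_{j_l}$ vanishes near $b'$.

(b) \emph{The entry $a_{h_l}=3$ is lowered.} Take the blocks $l$ and $l+1$. The chain belonging to $b'$ is $(a,2,\ldots,2,a')$, of length at least five. By corollary \ref{fourth}, the germ $(S',b')$ is irreducible, and any product of four nilpotent functions on it is zero. Since $b'$ lies on the Artin component of $S'$, both $\eta_{j_l}$ and $\eta_{j_{l+1}}$ are nilpotent there. So $\eta_{j_l}^2\eta_{j_{l+1}}^2$ vanishes near $b'$.

(c) \emph{An inner two is lowered.} By $(*)$ it is the midpoint of a block with $b_l=4$. In particular $r\geq2$. If $1<l<r$, take the blocks $l-1$, $l$, and $l+1$. The chain belonging to $b'$ is
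\[
(a,2,\ldots,2,3,1,3,2,\ldots,2,a'),
\]
a blow-up of a chain as in corollary \ref{fourth}. The point $b'$ lies on the component of $S'_{\mathrm{red}}$ given by the zero chain $(1,2,\ldots,2,3,1,3,2,\ldots,2,1)$, on which $\eta_{j_{l-1}}$ and $\eta_{j_{l+1}}$ vanish. As in (b), $\eta_{j_{l-1}}^2\eta_{j_{l+1}}^2$ vanishes near $b'$.

If $l=1$, take the first two blocks. The chain $(2,1,3,2,\ldots,2,a')$ gives at most an $A_1$ singularity, so $S'$ is smooth at $b'$. It thus agrees there with the component given by $(2,1,3,2,\ldots,2,1)$, on which $\eta_{j_2}=0$. The case $l=r$ is symmetric.
\end{proof}

Our second family allows $(-2)$- and $(-3)$-curves.

\begin{thm}\label{single}
Suppose that $a_g=m\geq3$ and that all other $a_i$ equal $2$. If $\ba$ has length at least $m+2$, and has at least $m$ entries on one side of $a_g$, then $\ba$ is critical.
\end{thm}
\begin{proof}
We may assume that $g+m\leq e-1$. Set $j=g+1$ and $f=\eta_j^m$.

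\emph{Step 1: $f\neq0$.} Let $A=\C[\eta,\xi,\zeta]/(\xi^2,\zeta^2,\xi\eta,\zeta\eta,\xi\zeta+\eta^m)$, and note that $\eta^m\neq0$ in $A$. Set $\eta_g=\xi$, $\eta_j=\eta$, $\eta_{g+m}=\zeta$, and set all other parameters to zero. The equations $x_{i-1}x_{i+1}=Z_i$ define units $x_i$ of $L=A[x_1^{\pm1},x_2^{\pm1}]$. We claim that all $x_i$ lie in both $B_1=A[x_1^{\pm1},x_2]$ and $B_2=A[x_{e-1},x_e^{\pm1}]$.

Granting this, the kernel of the map of flat modules $B_1\oplus B_2\to L$ surjects onto the corresponding kernel $\mathcal O(Y)$ on the special fiber. It is therefore a flat deformation of $\mathcal O(Y)$. Lemma \ref{recognize} then gives a map $R\to A$ sending $f$ to $\eta^m$.

To prove the claim, choose coordinates on $M$ with $w^{g+i}=(1,i)$ and $w^{g-i}=(1+i(m-2),-i)$ for $i\geq0$. Label the monomials in any two consecutive variables by their degrees $\mu\in M$. Passing from the variables $x_{i-1},x_i$ to $x_i,x_{i+1}$ multiplies the monomial $\mu$ by $(Z_i/x_i^{a_i})^{\det(\mu,w^i)}$. Passing back uses the opposite exponent. The monomials in $B_1$ are those with $\det(w^1,\mu)\geq0$, and those in $B_2$ are those with $\det(\mu,w^e)\geq0$.

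Expand $x_k$ in the first or the last two variables. The terms of order at most one in $\eta,\xi,\zeta$ are as required, by lemma \ref{charts} and since $I\subset\fm^2$. Any other term has exponent $\mu=w^k-iw^j$ with $2\leq i\leq m$. It comes from $\eta^i$, or from $\xi\zeta$ if $i=m$.

In the last two variables, such terms occur only for $k<g$. Then $\mu$ has negative second coordinate. Its first coordinate is non-negative, and hence $\det(\mu,w^e)>0$, unless $k=g-1$ and $i=m$. In that case the coefficient is $\eta^m+\xi\zeta=0$.

In the first two variables, such terms occur only for $i\leq k-j$. Then $\mu=(1-i,c)$ with $c=k-g-i\geq1$, and
\[
\det(w^1,\mu)=c+(g-1)\bigl(c(m-2)-(i-1)\bigr).
\]
This is positive unless $c=1$ and $i=m$. In that case $k=g+m+1$, and the coefficient is again $\eta^m+\xi\zeta=0$. This proves the claim.

\emph{Step 2: the support of $f$.} Replacing $a_j$ by $1$ produces the zero chain $(m,1,2,\ldots,2)$ of length $m+1$ as a proper subchain. So no admissible $\bk$ has $k_j=1$, and $f$ is nilpotent.

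Let $S_\bk$ be a component in the support of $f$. Some piece $\bc$ of $\bk$ is a blow-up of a critical chain, since otherwise $S$ would be smooth along $S_\bk^\circ$. By lemma \ref{powers}, $f$ annihilates $\gamma_1,\ldots,\gamma_{m-1}$. Hence $Z_g=x_g^m$ on $S_\bk$, so $k_g=m$ and this entry is not split. A non-trivial blow-up of a critical chain has two entries greater than $2$, so $\bc$ is itself critical. All its entries are then at least $2$, so neither of its ends is part of a split entry. Thus $\bk=\bc=\ba$, and $S_\bk$ is the origin.
\end{proof}

\section{Lists of Components}\label{lists}
We now combine theorem \ref{mainthm} with the results of the previous section.

\begin{thm}\label{complete}
Suppose that all $b_l\geq4$, or that $\ba$ has a single entry $m>2$ and at least $m$ entries on each side of it. Then the components of $S$ are exactly the $S_\bk$ for which every piece is a blow-up of $(1,1)$ or of a chain of length at least four with all entries at least $2$.
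\end{thm}
\begin{proof}
Let a piece $\bc$, in positions $g,\ldots,h$, be a blow-up of a chain $\bc'$ of the second kind. We must show that $\bc'$ is critical.

Suppose that all $b_l\geq4$. The entries of $\bc'$ are at most $3$. Adjacent threes in $\bc'$ would be adjacent in $\ba$, so there are none. The first entry of $\bc$ is at most $2$, and hence equals $2$. So $g=2$ or $a_g=3$, and in both cases $a_{g+1}=2$. No blow-up has taken place next to this first entry, so $\bc'$ starts with two twos. It ends with two twos for the same reason, and theorem \ref{big} applies.

In the second case $\bc=\bc'$, since $\ba$ has only one entry greater than $2$. The ends of $\bc$ are not parts of split twos. So $\bc$ either occupies all positions, or runs from an end of $\ba$ to a part of the split exceptional entry, this part being at most $m-1$. Now theorem \ref{big} or theorem \ref{single} applies.
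\end{proof}

\begin{cor}
If all $b_l\geq5$, then $S$ has exactly $F_{2r+1}-1$ embedded components, where $F_1=F_2=1$.
\end{cor}
\begin{proof}
By $(*)$, no piece has an inner one. So each piece of a component is either $(1,1)$ or a union of consecutive blocks. In the latter case its entries equal $2$, except that those at inner positions $h_l$ may be $2$ or $3$. Two pieces of this kind cannot be adjacent, since $2+2>3$. Cutting them at the threes identifies the components with the sets of pairwise disjoint intervals in $\{1,\ldots,r\}$. There are $F_{2r+1}$ such sets, and only the empty one gives a component that is not embedded.
\end{proof}

\begin{ex}
The base for $Y_{(24,5)}$ has four embedded components, with split chains
\begin{gather*}
(2,2,2,2|1,1|1,1|1,1),\qquad(1,1|1,1|1,1|2,2,2,2),\\
(2,2,2,2,2,2,2),\qquad(2,2,2,3,2,2,2).
\end{gather*}
Their dimensions are $3$, $3$, $1$, and $0$. Exactly one one-parameter toric deformation maps to each of the first three, namely $\overline\pi_5^2$, $\overline\pi_5^1$, and $\pi_{5,1}^1$, respectively.
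\end{ex}

The next result needs no hypothesis on $Y$.

\begin{cor}\label{maximal}
The irreducible components of the non-reduced locus of $S$ are the $S_\bk$ for which one piece is a blow-up of a chain $(2,\ldots,2)$ of length at least four and all other pieces are blow-ups of $(1,1)$.
\end{cor}
\begin{proof}
The map $\Phi$ shows that $S$ is generically smooth, so we are looking for the maximal embedded components. It also shows that an embedded component $S_\bk$ is maximal if and only if exactly one critical chain $\bc$ occurs and the origin is the only embedded component of $\Def Y(\bc)$. By theorem \ref{big}, the chain $(2,\ldots,2)$ of the same length as $\bc$ always gives an embedded component of $\Def Y(\bc)$. So $\bc$ must be this chain. Conversely, for this $\bc$ theorem \ref{mainthm} allows no other embedded component.
\end{proof}

Finally, we count components when all $a_i$ are large compared to $e$. Here $S_{\mathrm{red}}$ has $\frac1{e-2}\binom{2e-6}{e-3}<4^e$ components, see \cite{st91}.

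\begin{cor}
Let $e\geq6$ and let all $a_i$ be sufficiently large. Then $S$ has exactly $\frac{3}{e-3}\binom{2e-6}{e-6}$ maximal embedded components. There is a constant $c>4$ such that, for large $e$, the total number of embedded components is at least $c^e$.
\end{cor}
\begin{proof}
Give a chain of length $m$ the weight $z^{m-1}$, so that the weights of the pieces of a split chain multiply to $z^{e-3}$. The blow-ups between two fixed neighbors correspond to binary trees, and are counted by the series $T=z+T^2$. The split chains of corollary \ref{maximal} thus have the generating function $T^3/(1-T)^3=T^6/z^3$. Lagrange inversion gives the first claim.

The blow-ups of $(1,1)$ and of the chains in theorem \ref{big} have the generating function
\[
G=T-T^2+\frac{T^2}{1-T-T^2}.
\]
At $z=\frac14$ we have $T=\frac12$ and $G=\frac54>1$. So $1/(1-G)$ has radius of convergence less than $\frac14$. Its coefficients count split chains giving components, and they are supermultiplicative. The second claim follows.
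\end{proof}

\begin{remark}
We do not know the full list of critical chains, and we do not claim that theorems \ref{big} and \ref{single} exhaust it. By theorem \ref{mainthm}, this list is all that is missing for an explicit enumeration of the embedded components of every cyclic quotient.
\end{remark}

\end{document}
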